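\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rise}[1]{^{\overline{#1}}}

\title{A Short Proof of the Subcritical Largest Component Asymptotics
for Preferential Attachment Without Vertex Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Pittel's random graph process on $[n]$, each new edge joins two nonadjacent
vertices $u,v$ with probability proportional to $(d_u+\alpha)(d_v+\alpha)$.
Let $m_c=\frac{\alpha n}{2(\alpha+1)}$. Chen recently proved that if
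$\alpha\to a\in(0,\infty]$, $\eps\to0$ and $\eps^3n\to\infty$, then after
$\lfloor m_c(1-\eps)\rfloor$ steps the largest component has size
\[
L_1=(1+o_p(1))\frac{2(\alpha+2)}{\alpha+1}\,\eps^{-2}\log(\eps^3n).
\]
We give a short, self-contained proof of this theorem. Both bounds come from
one estimate, which describes how the normalizing constant of a P\'olya urn
changes when one vertex and one edge are removed. The proof uses neither the
configuration model nor the asymptotics of the degree sequence.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} discovered that a uniform random graph on $n$
vertices acquires a giant component at about $n/2$ edges. Bollob\'as
\cite{Bol} and {\L}uczak \cite{Luc} determined the size of the largest
component close to this point. For graphs with prescribed degrees, the
threshold was found by Molloy and Reed \cite{MR}, and precise upper bounds just
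below it are due to Coulson and Perarnau \cite{CP}.

We consider the process $(G^\alpha_{n,m})_{m\ge0}$ of Pittel \cite{Pit}, in
which the vertex set is fixed and new edges favor vertices of high degree. Let
$\alpha>0$, and let $G^\alpha_{n,0}$ be the empty graph on $[n]$. To obtain
$G^\alpha_{n,m+1}$ from $G^\alpha_{n,m}$, choose a pair $\{u,v\}$ of distinct
nonadjacent vertices with probability proportional to
\[
(d_u+\alpha)(d_v+\alpha),
\]
where $d_u,d_v$ are the current degrees, and add it as an edge. We write $L_1$
for the number of vertices in a largest component.

For fixed $\alpha$, Pittel located the phase transition at
$m_c=\frac{\alpha n}{2(\alpha+1)}$. Janson and Warnke \cite{JW} showed that if
$\alpha\to a\in(0,\infty]$, $\eps\to0$ and $\eps^3n\to\infty$, then
$L_1=(1+o_p(1))\,2\eps n/(1+2/a)$ at $m=\lfloor m_c(1+\eps)\rfloor$. They asked
for the subcritical counterpart, which was established by Chen.

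\begin{theorem}[Chen {\cite[Theorem 2]{Chen}}]\label{thm:chen}
Let $\alpha=\alpha(n)\to a\in(0,\infty]$, and let $\eps=\eps(n)\to0$ with
$\eps^3n\to\infty$. For $m=\lfloor m_c(1-\eps)\rfloor$,
\begin{equation}\label{eq:main}
L_1(G^\alpha_{n,m})=(1+o_p(1))\frac{2(\alpha+2)}{\alpha+1}\,
\eps^{-2}\log(\eps^3n).
\end{equation}
If in addition $\alpha\eps\to\infty$, then for $m=\lfloor n(1-\eps)/2\rfloor$,
\begin{equation}\label{eq:main2}
L_1(G^\alpha_{n,m})=(2+o_p(1))\,\eps^{-2}\log(\eps^3n).
\end{equation}
\end{theorem}

The proof in \cite{Chen} treats the two bounds by different methods. The upper
bound conditions on the degrees, controls their exponential moments through a
continuous time embedding, solves a saddle point equation, and then applies a
theorem of \cite{CP}. The lower bound counts tree components by means of
conditioned negative binomial variables.

Our purpose is to prove Theorem~\ref{thm:chen} by a single elementary
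computation. In the multigraph version of the process, the expected number of
tree components of size $k$ has the form
\[
b_k\,\frac{Z(n-k,m-k+1)}{Z(n,m)}
\]
with explicit $b_k$ and $Z$. We evaluate the ratio by removing one vertex and
one edge at a time. Up to a negligible error, each removal contributes a factor
$\rho e^{-\Psi(t)}$. Here $\rho$ cancels the exponential growth of $b_k$, $t$ is
the current distance from criticality, and $\Psi$ is increasing. The key
observation is that \emph{$t$ increases at every removal}. This bounds the
expected number of trees of every size at once, and makes the theorem of
\cite{CP} unnecessary. For the sizes needed in the lower bound, $t$ hardly
changes, so the same product gives the first and second moments. Components
containing a cycle are handled by counting paths.

Several ingredients come from earlier work. Taking two moments of tree counts
is the classical method of \cite{ER,Bol}, and path counting is standard for
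subcritical random graphs. Pittel \cite{Pit} already studied the present
multigraph by enumeration, and we take its urn description from
\cite[Section~3.1]{JW}. Our lower bound follows the same plan as Chen's. The
function $\Psi$ appears in \cite{Chen}, and our Proposition~\ref{prop:exact} is
a compact form of the identities given by Propositions~2 and~3 there. What we
add is the one-step estimate (Lemma~\ref{lem:step}) and its use for both
bounds. No result of these papers is assumed. Apart from the inequalities of
Markov and Chebyshev, we use only Pr\"ufer's bijection and Stirling's formula.

Section~2 defines the multigraph and reduces the problem to it. Section~3
proves the theorem.

\section{Preliminaries}

\subsection{Model and notation}

Fix $\alpha_*>0$ such that $\alpha\ge\alpha_*$ for all large $n$. Throughout,
$n$ is large, and the constants implicit in $O(\cdot)$ and $\asymp$ are uniform
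in $\alpha\ge\alpha_*$. Put
\[
x_n=\eps^3n,\qquad C_\alpha=\frac{2(\alpha+2)}{\alpha+1}\in[2,4],\qquad
c_n=C_\alpha\eps^{-2}\log x_n .
\]
Multiplying $\eps$ by $1+o(1)$ preserves the conditions $\eps\to0$ and
$x_n\to\infty$, and multiplies $c_n$ by $1+o(1)$. Since $1/n=o(\eps)$, we may
therefore absorb the rounding and assume that $m=m_c(1-\eps)$ exactly. Note
that $m\asymp n$ and $m\le n/2$.

Write $z\rise{l}=z(z+1)\cdots(z+l-1)$. The \emph{weight} of a word in which
each letter $v$ occurs $d_v$ times is $\prod_v\alpha\rise{d_v}$. The weight of a
multigraph with degrees $d_v$ is the same product. Appending $v$ to a word of
length $l$ over an alphabet $V$ multiplies its weight by $\alpha+d_v$, and these
factors sum to $\alpha|V|+l$. By induction,
\begin{equation}\label{eq:total}
\sum_{w\in V^l}\ \prod_{v\in V}\alpha\rise{d_v(w)}=(\alpha|V|)\rise{l}.
\end{equation}

\begin{definition}
Draw $W_1,W_2,\dots\in[n]$ successively, choosing $v$ with probability
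proportional to $\alpha$ plus the number of earlier draws equal to $v$. The
multigraph $G^{\alpha,*}_{n,m}$ has vertex set $[n]$ and edges
$W_1W_2,\dots,W_{2m-1}W_{2m}$.
\end{definition}

Multiplying the conditional probabilities gives
\begin{equation}\label{eq:urn}
\P\bigl((W_1,\dots,W_l)=w\bigr)
=\frac{\prod_v\alpha\rise{d_v(w)}}{(\alpha n)\rise{l}}.
\end{equation}
In particular the draws are exchangeable, so \eqref{eq:urn} also holds for the
draws at any $l$ distinct positions. A loop adds $2$ to the degree of its
vertex. Loops and pairs of parallel edges count as cycles.

Finally, for $t<1$ let
\[
\Psi(t)=-\log(1-t)+(\alpha+2)\log\Bigl(1-\frac t{\alpha+2}\Bigr),
\qquad\text{so that}\qquad
\Psi'(t)=\frac{(\alpha+1)\,t}{(1-t)(\alpha+2-t)}.
\]
Thus $\Psi(0)=0$, $\Psi$ is increasing on $[0,1)$, and
$\Psi'(t)=2t/C_\alpha+O(t^2)$ on $[0,1/2]$. Hence
\begin{equation}\label{eq:psi}
\Psi_n:=\Psi(\eps)=(1+o(1))\,\eps^2/C_\alpha .
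\end{equation}

\subsection{Basic facts}

The following transfer principle is due to Pittel \cite{Pit} for fixed $\alpha$
and to Janson and Warnke \cite[Theorem~2.2]{JW} in general. We include a proof.
As in \cite{JW}, it compares the transition probabilities of the two processes.

\begin{lemma}\label{lem:transfer}
Let $\mathcal G_n$ be a set of simple graphs on $[n]$. If
$\P(G^{\alpha,*}_{n,m}\in\mathcal G_n)\to0$, then
$\P(G^{\alpha}_{n,m}\in\mathcal G_n)\to0$.
\end{lemma}

\begin{proof}
Put $\kappa=(1+1/\alpha_*)^2$ and $H(G)=\frac1n\sum_v(d_v+1)\rise3$. Suppose
that the current graph $G$ is simple and has at most $n/2$ edges. The graph
process adds a given non-edge $uv$ with probability
$2(d_u+\alpha)(d_v+\alpha)/A$, where $A$ is the sum of
$(d_y+\alpha)(d_z+\alpha)$ over ordered pairs $(y,z)$ of distinct nonadjacent
vertices. There are at least $n^2-2n$ such pairs, so $A\ge\alpha^2n^2/2$. In the
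multigraph process the denominator is $A+A'$ instead, where
\begin{align*}
A'&=\sum_y(d_y+\alpha)(d_y+\alpha+1)+2\sum_{yz\in E(G)}(d_y+\alpha)(d_z+\alpha)\\
&\le\sum_y(d_y+1)(d_y+\alpha+1)^2\le(\alpha+1)^2\,nH(G),
\end{align*}
by $2pq\le p^2+q^2$. The ratio of the two probabilities is therefore
$1+A'/A\le1+2\kappa H(G)/n$. As $H$ increases when edges are added, a sequence
of $m\le n/2$ edges that forms a simple graph with $H\le h$ is at most
$e^{\kappa h}$ times as likely in the graph process as in the multigraph
process. By Markov's inequality, for every $h>0$,
\begin{equation}\label{eq:transfer}
\P(G^\alpha_{n,m}\in\mathcal G_n)\le
e^{\kappa h}\,\P(G^{\alpha,*}_{n,m}\in\mathcal G_n)+\E H(G^\alpha_{n,m})/h.
\end{equation}

In the graph process, the next edge meets $v$ with probability at most
\[
2(d_v+\alpha)(\alpha+1)n/A\le4\kappa(d_v+1)/n,
\]
and in that case $(d_v+1)\rise3$ increases by $3(d_v+2)(d_v+3)$. So each step
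multiplies $\E H$ by at most $1+12\kappa/n$, and
$\E H(G^\alpha_{n,m})\le6e^{6\kappa}$. Now let $n\to\infty$ and then
$h\to\infty$ in \eqref{eq:transfer}.
\end{proof}

\section{Main Result and Proof}

\begin{theorem}\label{thm:main}
Let $\alpha=\alpha(n)\ge\alpha_*>0$ and $m=m_c(1-\eps)$, where $\eps\to0$ and
$\eps^3n\to\infty$. Then
\[
L_1(G^{\alpha,*}_{n,m})=(1+o_p(1))\,c_n
\qquad\text{and}\qquad
L_1(G^{\alpha}_{n,m})=(1+o_p(1))\,c_n .
\]
\end{theorem}

For a fixed $c>0$ we compare $L_1$ with
\[
K=K(c)=\lceil c\,\Psi_n^{-1}\log x_n\rceil=(c+o(1))\,c_n .
\]
By \eqref{eq:psi}, $\Psi_n\asymp\eps^2$. Since $K\Psi_n\to\infty$, summing a
geometric series gives
\begin{equation}\label{eq:sum}
\sum_{k\ge K}\frac{ne^{-k\Psi_n}}{k^{5/2}}
\asymp\sum_{k=K}^{2K}\frac{ne^{-k\Psi_n}}{k^{5/2}}
\asymp\frac{ne^{-K\Psi_n}}{K^{5/2}\,\Psi_n}
\asymp\frac{x_n^{1-c}}{(\log x_n)^{5/2}},
\end{equation}
with constants that may depend on $c$. This tends to $0$ for $c>1$ and to
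$\infty$ for $c<1$.

\subsection{The upper bound}

Let $T_k$ be the number of tree components of $G^{\alpha,*}_{n,m}$ with $k$
vertices. For integers $N\ge1$, $M\ge0$ and $k\ge2$, define
\[
Z(N,M)=\frac{(\alpha N)\rise{2M}}{N!\,M!\,2^M},\qquad
b_k=\frac{\alpha^k\,((\alpha+1)k)\rise{k-2}}{k!},\qquad
\rho=\frac{(\alpha+1)^{\alpha+1}}{\alpha(\alpha+2)^{\alpha+2}}.
\]

\begin{proposition}\label{prop:exact}
Let $r\in\{1,2\}$ and $k_1,\dots,k_r\ge2$, and suppose that
$l=\sum_i(k_i-1)\le m$. The expected number of ordered $r$-tuples of distinct
tree components of $G^{\alpha,*}_{n,m}$ with sizes $k_1,\dots,k_r$ is
\begin{equation}\label{eq:exact}
b_{k_1}\cdots b_{k_r}\,\frac{Z(n-l-r,m-l)}{Z(n,m)}.
\end{equation}
Moreover, uniformly in $k\ge2$,
\begin{equation}\label{eq:bk}
b_k\,\rho^{k-1}\asymp k^{-5/2}.
\end{equation}
\end{proposition}

\begin{proof}
Pr\"ufer's bijection maps the trees on a set $V$ of $k$ vertices to the words in
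$V^{k-2}$, in such a way that a vertex of degree $d$ occurs $d-1$ times. We have
$\alpha\rise d=\alpha\,(\alpha+1)\rise{d-1}$. So by \eqref{eq:total}, with
$\alpha+1$ in place of $\alpha$, the trees on $V$ have total weight $k!\,b_k$.

We now build a word in $[n]^{2m}$ together with $r$ marked tree components.
There are $n!/((n-l-r)!\prod_ik_i!)$ choices for their vertex sets, and the
trees on these sets have total weight $\prod_ik_i!\,b_{k_i}$. The $l$ tree edges
can be placed among the $m$ edge positions, and oriented, in $2^lm!/(m-l)!$
ways. The remaining $2(m-l)$ letters form an arbitrary word over the other
$n-l-r$ vertices. By \eqref{eq:total}, these words have total weight
$(\alpha(n-l-r))\rise{2(m-l)}$. Multiplying the four factors and dividing by
$(\alpha n)\rise{2m}$, as in \eqref{eq:urn}, gives \eqref{eq:exact}.

By Stirling's formula $\Gamma(z)\asymp z^{-1/2}(z/e)^z$ for $z\ge1$. Also
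$\Gamma(z-2)\asymp z^{-2}\Gamma(z)$ for $z\ge4$. Hence
\[
b_k=\frac{\alpha^k\,\Gamma((\alpha+2)k-2)}{k!\,\Gamma((\alpha+1)k)}
\asymp\frac{\rho^{-k}}{(\alpha+2)^2\,k^{5/2}}.
\]
This proves \eqref{eq:bk}, because
$(\alpha+2)^2\rho=(1+\frac2\alpha)(1+\frac1{\alpha+1})^{-(\alpha+1)}\asymp1$.
\end{proof}

The next lemma is the estimate on which both bounds rest.

\begin{lemma}\label{lem:step}
Let $N\ge n/2$ and $0\le M\le N/2$. Define $u$ and $t$ by
$u=\frac{2M}{\alpha N}=\frac{1-t}{\alpha+1}$. Then
\begin{align}
\frac{Z(N-1,M)}{Z(N,M)}&=N(1+u)^{-\alpha}\,e^{O(1/n)},\label{eq:vertex}\\
\frac{Z(N-1,M-1)}{Z(N,M)}&=\rho\,e^{-\Psi(t)+O(1/n)}
\qquad\text{if }M\ge1.\label{eq:both}
\end{align}
\end{lemma}

\begin{proof}
The first ratio equals $N\prod_{j=0}^{2M-1}(1-f(j))$, where
$f(s)=\alpha/(\alpha N+s)$. On $[0,\infty)$ the function $f$ is positive,
decreasing and at most $1/N$. Therefore
\[
-\sum_{j=0}^{2M-1}\log(1-f(j))
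=\int_0^{2M}f(s)\,ds+O\Bigl(\frac1N+\frac M{N^2}\Bigr)
=\alpha\log(1+u)+O(1/n),
\]
which is \eqref{eq:vertex}. Next, since $(\alpha+2)/(\alpha N)=O(1/n)$,
\[
\frac{Z(N-1,M-1)}{Z(N-1,M)}
=\frac{2M}{(\alpha N+2M-\alpha-2)(\alpha N+2M-\alpha-1)}
=\frac{u\,e^{O(1/n)}}{\alpha N(1+u)^2}.
\]
Multiplying by \eqref{eq:vertex} gives
$\alpha^{-1}u(1+u)^{-(\alpha+2)}e^{O(1/n)}$. This becomes \eqref{eq:both} on
substituting $u=\frac{1-t}{\alpha+1}$ and
$1+u=\frac{\alpha+2}{\alpha+1}\bigl(1-\frac t{\alpha+2}\bigr)$.
\end{proof}

Since $m\le n/2$, the lemma applies to $(N,M)=(n-i,m-i)$ for every
$0\le i\le m$. The corresponding value of $t$ is
\begin{equation}\label{eq:ti}
t_i=\eps+\frac{2(\alpha+1)}{\alpha}\cdot\frac{i\,(n-m)}{n\,(n-i)},
\qquad\text{so that}\qquad \eps\le t_i\le\eps+O(i/n).
\end{equation}
Multiplying \eqref{eq:both} over $i=0,\dots,l-1$, we obtain
\begin{equation}\label{eq:product}
\frac{Z(n-l,m-l)}{Z(n,m)}
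=\rho^l\exp\Bigl(-\sum_{i=0}^{l-1}\Psi(t_i)+O(l/n)\Bigr)
\qquad(1\le l\le m).
\end{equation}
Take $l=k-1$. Every $\Psi(t_i)$ is at least $\Psi_n$, and $l/n\le1$. By
\eqref{eq:vertex}, removing one further vertex contributes a factor $O(n)$. Thus
Proposition~\ref{prop:exact} yields
\begin{equation}\label{eq:alltrees}
\E T_k=O\bigl(nk^{-5/2}e^{-k\Psi_n}\bigr)
\qquad\text{uniformly for all }k\ge2,
\end{equation}
where for $k>m+1$ we simply have $T_k=0$. It remains to consider the components
that are not trees.

\begin{lemma}\label{lem:cycles}
Let $U$ be the number of vertices of $G^{\alpha,*}_{n,m}$ whose component
contains a cycle. Then $\E U\le2\eps^{-2}$.
\end{lemma}

\begin{proof}
From such a vertex $v_1$, follow a shortest path to a cycle and then go once
around that cycle. This produces distinct vertices $v_1,\dots,v_j$ and $j$
distinct edges $v_1v_2,\dots,v_{j-1}v_j,v_jv_i$, for some $1\le i\le j$. Given
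$j$, there are at most $jn^j(2m)^j$ choices for $i$, the vertices, and the
positions and orientations of the edges. In this subgraph every degree is $2$,
except that when $i>1$ the vertices $v_1$ and $v_i$ have degrees $1$ and $3$.
Its weight is therefore at most
$\frac{\alpha+2}{\alpha+1}(\alpha(\alpha+1))^j\le2(\alpha(\alpha+1))^j$. By
\eqref{eq:urn} and exchangeability,
\[
\E U\le\sum_{j\ge1}jn^j(2m)^j\,\frac{2(\alpha(\alpha+1))^j}{(\alpha n)^{2j}}
=2\sum_{j\ge1}j(1-\eps)^j\le2\eps^{-2}.\qedhere
\]
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
For fixed $c>1$, $\P(L_1(G^{\alpha,*}_{n,m})\ge K(c))\to0$.
\end{theorem}

\begin{proof}
By Markov's inequality, \eqref{eq:alltrees}, \eqref{eq:sum} and
Lemma~\ref{lem:cycles}, the probability is at most
\[
\sum_{k\ge K}\E T_k+\frac{\E U}K
=O\Bigl(x_n^{1-c}+\frac1{\log x_n}\Bigr)=o(1).\qedhere
\]
\end{proof}

\subsection{First and second moment estimates}

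For sizes of order $c_n$, almost nothing was lost in replacing $t_i$ by $\eps$.
Put
\[
\nu=n\Bigl(1+\frac{2m}{\alpha n}\Bigr)^{-\alpha},\qquad
\tau_k=\nu\,b_k\,(\rho e^{-\Psi_n})^{k-1}.
\]
Then $n/e\le\nu\le n$, so \eqref{eq:bk} gives
$\tau_k\asymp nk^{-5/2}e^{-k\Psi_n}$.

\begin{proposition}\label{prop:moments}
Fix $c>0$. Uniformly for $2\le j,k\le2K(c)$,
\[
\E T_k=(1+o(1))\,\tau_k,\qquad
\E\bigl[T_j(T_k-\mathbf 1_{\{j=k\}})\bigr]=(1+o(1))\,\tau_j\tau_k .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:exact}, it suffices to show that
\begin{equation}\label{eq:geometric}
\frac{Z(n-l-r,m-l)}{Z(n,m)}=(1+o(1))\,\nu^r(\rho e^{-\Psi_n})^l
\end{equation}
uniformly for $r\in\{1,2\}$ and $1\le l\le4K$. In this range
\[
\frac ln=O\Bigl(\frac{\eps\log x_n}{x_n}\Bigr)=o(\eps),\qquad
\frac{\eps l^2}n=O\Bigl(\frac{\log^2x_n}{x_n}\Bigr)=o(1).
\]
In particular $l\le m$. For $i<l$, \eqref{eq:ti} gives
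$t_i=\eps+O(l/n)=(1+o(1))\eps$, and so $\Psi(t_i)=\Psi_n+O(\eps l/n)$ by the
formula for $\Psi'$. Hence the right side of \eqref{eq:product} is
$(1+o(1))(\rho e^{-\Psi_n})^l$.

Now remove $r$ more vertices using \eqref{eq:vertex}. In each of these steps
$N=(1+o(1))n$ and $2M/N=2m/n+o(1)$. The map $s\mapsto\alpha\log(1+s/\alpha)$ is
$1$-Lipschitz on $[0,\infty)$, so each step contributes $(1+o(1))\nu$. This
proves \eqref{eq:geometric}.
\end{proof}

\subsection{The lower bound}

\begin{theorem}[Lower bound]\label{thm:lower}
For fixed $0<c<1$, $\P(L_1(G^{\alpha,*}_{n,m})<K(c))\to0$.
\end{theorem}

\begin{proof}
Let $X=\sum_{k=K}^{2K}T_k$ and $\lambda=\sum_{k=K}^{2K}\tau_k$. By
\eqref{eq:sum}, $\lambda\to\infty$. Proposition~\ref{prop:moments} gives
$\E X=(1+o(1))\lambda$ and $\E[X(X-1)]=(1+o(1))\lambda^2$. Thus
$\operatorname{Var}X=o(\lambda^2)$, and $\P(X=0)\to0$ by Chebyshev's inequality.
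If $X>0$, then $L_1\ge K$.
\end{proof}

Lemma~\ref{lem:transfer} carries Theorems~\ref{thm:upper} and~\ref{thm:lower}
over to $G^\alpha_{n,m}$. Since $K(c)=(c+o(1))c_n$ and $c$ may be taken
arbitrarily close to $1$, Theorem~\ref{thm:main} follows, and with it
\eqref{eq:main}.

\begin{remark}
The same estimates also give the second order term. Take instead
\[
K=\bigl\lceil\Psi_n^{-1}\bigl(\log x_n-\tfrac52\log\log x_n+s_n\bigr)\bigr\rceil,
\qquad |s_n|\le\tfrac12\log x_n .
\]
Then still $K\asymp c_n$, and the sums in \eqref{eq:sum} have order $e^{-s_n}$.
The proof of Theorem~\ref{thm:upper} applies whenever $s_n\to\infty$, and that
of Theorem~\ref{thm:lower} whenever $s_n\to-\infty$. As $s_n$ may diverge
arbitrarily slowly, both models satisfy
\[
L_1=\Psi_n^{-1}\bigl(\log x_n-\tfrac52\log\log x_n+O_p(1)\bigr).
\]
\end{remark}

As in \cite{Chen}, the second part of Theorem~\ref{thm:chen} is a change of
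parameter.

\begin{corollary}
If $\eps\to0$, $\eps^3n\to\infty$, $\alpha\eps\to\infty$ and
$m=\lfloor n(1-\eps)/2\rfloor$, then \eqref{eq:main2} holds.
\end{corollary}

\begin{proof}
We have $m=m_c(1-\eps')$ with $\eps'=\eps+O(1/\alpha+1/n)=(1+o(1))\eps$. Apply
Theorem~\ref{thm:main} with $\eps'$, and note that $C_\alpha\to2$ because
$\alpha\to\infty$.
\end{proof}

\section*{Further Work}

The identity \eqref{eq:exact} does not use subcriticality. It may therefore
help with the second largest component above $m_c$, for which Chen \cite{Chen}
predicts the size $(1+o_p(1))c_n$. Two steps of our upper bound would have to be
replaced. Above $m_c$, the removals at first bring the system closer to
criticality, and the series in Lemma~\ref{lem:cycles} diverges. We do not treat
that problem here.

\end{document}
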